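# Complete nonlinear combining of laser beams with unknown phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Kerr waveguide with a fixed, specially designed linear index combines $N$ laser beams into one prescribed diffraction-limited beam, with the loss of at most a fraction $\varepsilon$ of the power. This holds for all input phases and any total power. The accumulated nonlinear phase is below $\frac12\ln N+10.5\ln(1/\varepsilon)+3$. We also prove that every lossless Kerr device needs at least $\frac12\ln N+\frac12\ln(1/\varepsilon)-\ln2$ for the same task.

---

Nonlinear effects and mode instabilities limit the power of a single fiber laser, and the usual way past this limit is to combine many lasers with controlled phases [1]. Without phase control, linear optics does not help. By the brightness theorem, $N$ equal beams with independent random phases deliver on average at most $1/N$ of their power into any one mode [2].

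Lushnikov and Vladimirova [3] proposed to combine such beams by collapse in a Kerr waveguide. In their simulations, 100 beams of total power $10P_c$ produced a nearly diffraction-limited spot carrying the critical power $P_c$. The efficiency is then about 10%, and both the position of the spot and the distance to it are random. Their later slab design reaches about 50% but needs nearly equal phases [4].

Other approaches include multicore fibers, where simulations collect about 90% of the energy of suitably prepared pulses in one core [5], and thermodynamic funneling of light injected at one port of a lattice [6]. Cross-Kerr interferometers can partly concentrate thermal light [7] or correct small phase errors [8]. In parametric amplifiers, several pumps can feed one signal because the idlers carry away the pump phases [9]. To our knowledge, none of these works gives a Kerr combiner whose efficiency approaches one for all phases, or a lower bound on the nonlinearity that this requires.

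Here we obtain both. We replace collapse by a cascade of four-wave mixing stages, which uses the idler mechanism of Ref. [9] and recycles all leftover light. We then prove a nonlinear brightness theorem, which shows that the nonlinear phase of the cascade has the optimal order. All results are analytical.

We use the stationary nonlinear Schrödinger equation (NLSE) in the dimensionless units of Ref. [3],

$$
i\partial_z\psi+\nabla^2\psi-V(\mathbf r,z)\psi+|\psi|^2\psi=0,\qquad 0\le z\le l. \tag{1}
$$

Here $\mathbf r=(x,y)$, the real potential $V$ describes the linear index of the waveguide, and the Kerr coefficient is constant. We write $(u,v)=\int\bar uv\,d\mathbf r$, and $\|\cdot\|$ is the corresponding norm.

Assume that $N\ge2$ beams enter the waveguide,

$$
\psi|_{z=0}=\sum_{j=1}^N e^{i\phi_j}\psi_j,\qquad (\psi_j,\psi_k)=\frac PN\,\delta_{jk}.
$$

The shapes $\psi_j$ are known Schwartz functions, orthogonal as for beams from separate fibers. The phases $\phi=(\phi_1,\dots,\phi_N)$ are unknown, and $V$ may not depend on them. We prescribe a Schwartz output mode $g$ with $\|g\|=1$, e.g. a Gaussian. The efficiency and the accumulated nonlinear phase (the $B$-integral) are

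$$
\eta(\phi)=\frac{|(g,\psi|_{z=l})|^2}{P},\qquad B=\max_\phi\int_0^l\|\psi\|_\infty^2\,dz .
$$

Let $\eta_{\min}=\min_\phi\eta$, and let $\langle\cdot\rangle$ be the average over independent uniform phases.

**Theorem 1.** *For every $P>0$ and integer $M\ge1$ there are a length $l$ and a smooth $V$ such that no input collapses on $[0,l]$ and*

$$
\eta_{\min}>1-(3/4)^M,\qquad B<\tfrac12\ln N+3M. \tag{2}
$$

**Theorem 2.** *Consider any waveguide in which the solution exists up to $z=l$ for all $\phi$, and is a $C^1$ function of $\phi$ with values in $C([0,l];L^2\cap L^\infty)$. Then*

$$
\frac{\eta_{\min}}{1-\eta_{\min}}\le\frac{e^{2B}}{N-1},\qquad
\frac{\langle\eta\rangle}{1-\langle\eta\rangle}\le10^3\,\frac{e^{2B}}{N}. \tag{3}
$$

The regularity in Theorem 2 is the usual one for smooth solutions before collapse. The linear part of (1) may be replaced there by any lossless linear optics, including reflecting or periodic walls. At $B=0$ the first inequality gives the linear limit $1/N$ exactly.

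Let $B_*(N,\varepsilon)$ be the infimum of $B$ over waveguides with $\eta_{\min}\ge1-\varepsilon$, where $0<\varepsilon\le\frac12$. Taking $M=\lceil\ln(1/\varepsilon)/\ln(4/3)\rceil$ in (2) and using (3), we obtain

$$
\tfrac12\ln N+\tfrac12\ln\frac1\varepsilon-\ln2\;\le\;B_*\;\le\;\tfrac12\ln N+10.5\ln\frac1\varepsilon+3 . \tag{4}
$$

The coefficient of $\ln N$ is therefore exact, and the logarithmic dependence on $\varepsilon$ cannot be improved. If only $\langle\eta\rangle\ge1-\varepsilon$ is required, (4) still holds with $\ln2$ replaced by 4.

We first reduce Theorem 1 to a problem with finitely many modes. For smooth positive $a(z)$ and $b(z)$, take

$$
V=\Big(\frac1{a^4}-\frac{a''}{4a}\Big)x^2+\Big(\frac1{b^4}-\frac{b''}{4b}\Big)y^2+W\Big(\frac xa,\frac yb,z\Big).
$$

This is an astigmatic graded-index waveguide with an added modulation $W$. The lens transformation [10]

$$
\psi=\frac1{\sqrt{ab}}\exp\Big(\frac{ia'x^2}{4a}+\frac{ib'y^2}{4b}\Big)\,u\Big(\frac xa,\frac yb,z\Big)
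$$

turns (1) into

$$
i\partial_zu=(\alpha H_x+\beta H_y+W)u-\sqrt{\alpha\beta}\,|u|^2u, \tag{5}
$$

where $\alpha=a^{-2}$, $\beta=b^{-2}$, $H_x=-\partial_x^2+x^2$ and $H_y=-\partial_y^2+y^2$. The nonlinear phase becomes $\int\sqrt{\alpha\beta}\,\|u\|_\infty^2dz$. Thus a strongly elliptic beam, $\beta\ll\alpha$, diffracts in $x$ with almost no nonlinear phase, whatever its power.

Let $X$ be the space with the norm $\|(H_x+H_y)u\|$. It is an algebra and embeds in $L^\infty$. The operators $T(\theta)=\exp(-i\theta_1H_x-i\theta_2H_y)$ form a strongly continuous group of isometries of $X$, with period $2\pi$ in each angle.

We allow controls $\alpha,\beta>0$ and $W$ that are piecewise constant in $z$, with $W$ real and bounded together with all its transverse derivatives. For $v=T(\theta)^{-1}u$ and $\theta=\int_0^z(\alpha,\beta)\,dz$, Eq. (5) reads

$$
i\partial_zv=T^{-1}\big(W\,Tv-\sqrt{\alpha\beta}\,|Tv|^2Tv\big). \tag{6}
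$$

This is an ordinary differential equation in $X$ with a locally Lipschitz right-hand side. By Gronwall's inequality, the solution and its nonlinear phase depend continuously on the initial field. They also converge, uniformly over compact sets of initial fields, when bounded controls converge in $L^1(dz)$. Hence we can smooth the jumps of the controls and impose $a=b=1$ near both ends with an arbitrarily small error. Then $V$ is smooth and $\psi=u$ at both ends.

We say that a continuous map $\mathcal F$ from a compact set $K\subset X$ to $X$ has *cost at most $c$* if for every $\delta>0$ there are controls with the following property. The solution of (5) from each $u\in K$ exists, ends within $X$-distance $\delta$ of $\mathcal F(u)$, and accumulates a nonlinear phase below $c+\delta$.

Cost bounds pass to uniform limits of maps. They also add under composition. To see this, choose the controls for the second map first. By continuity they work in a neighborhood of $\mathcal F(K)$, and the first map can be approximated well enough to land in that neighborhood.

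**Lemma.** *(i) If $A$ is a Hermitian operator of finite rank with a Schwartz kernel, then $e^{-iA}$ has zero cost on every compact set.*

*(ii) Let $\Pi$ be the orthogonal projector onto a finite-dimensional space $E$ of Schwartz functions. Let $A(t)$ be a continuous family of Hermitian operators on $E$. On a compact set $K\subset E$, the evolution*

$$
i\dot u=A(t)u-\Pi(|u|^2u),\qquad 0\le t\le t_0, \tag{7}
$$

*has cost at most $\int_0^{t_0}\max_{u(0)\in K}\|u(t)\|_\infty^2\,dt$.*

Sequences of phase masks are a known tool for mode conversion [11] and for the control of Schrödinger equations [12]. The additional point here is to keep track of $B$.

*Proof.* Set $\alpha=\beta=1$ and apply the potential $W/\tau$ over a length $\tau\to0$. By (6), the mask $e^{-iW}$ has zero cost. Next set $W=0$ and $\alpha=1$, and let $\beta\to0$ over a fixed length. This gives $T(\theta_1,0)$ at zero cost. By symmetry and periodicity, every $T(\theta)$ has zero cost, including those with negative angles.

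Conjugation by $T(\theta)$ rotates $x$ toward $-i\partial_x$ and $y$ toward $-i\partial_y$ through independent angles. Hence every operator $L_\zeta=\zeta\cdot(x,y,-i\partial_x,-i\partial_y)$ with $\zeta\in\mathbb R^4$ has the form $T^{-1}(\mathbf k\cdot\mathbf r)T$. Taking a sinusoidal grating for $W$, we see that $\exp[-i\mu\cos(L_\zeta+\varphi)]$ has zero cost for all real $\mu$ and $\varphi$.

The Weyl representation [13] of the Hermitian operator $A$ is

$$
A=\int\hat a(\zeta)e^{iL_\zeta}d\zeta=\int|\hat a|\cos(L_\zeta+\arg\hat a)\,d\zeta,
$$

with a Schwartz function $\hat a$. The operators $e^{iL_\zeta}$ are strongly continuous on $X$, with norms $O(1+|\zeta|^2)$. So there are finite Riemann sums $A_m$ of the last integral that are uniformly bounded on $X$ and converge strongly to $A$. Each $e^{-iA_m}$ has zero cost by the Lie product formula for bounded operators. The exponential series shows that $e^{-iA_m}\to e^{-iA}$ strongly, hence uniformly on compact sets. This proves (i).

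For (ii), let $\Phi_\tau$ be propagation over a length $\tau$ with $\alpha=\beta=1$ and $W=0$, followed by $T(-\tau,-\tau)$. By (6), uniformly on compact sets,

$$
\Phi_\tau(u)=u+i\tau|u|^2u+o(\tau),
$$

and the cost is at most $\tau\max\|u\|_\infty^2+o(\tau)$. On bounded sets, $\Phi_\tau-\mathrm{Id}$ has Lipschitz constant $O(\tau)$.

The reflection $R=1-2\Pi=e^{i\pi\Pi}$ has zero cost by (i). Extend $A(t)$ by zero on $E^\perp$. Since $Ru=-u$ on $E$, for $u\in E$ we have

$$
e^{-i\tau A(t)}R\,\Phi_{\tau/2}R\,\Phi_{\tau/2}(u)=u-i\tau A(t)u+i\tau\Pi(|u|^2u)+o(\tau).
$$

The left side is thus a consistent one-step scheme for (7). Because $R^2=1$, its Lipschitz constant on bounded subsets of $X$ is $1+O(\tau)$. The discrete Gronwall inequality gives convergence as $\tau\to0$, uniformly on $K$. The fields entering each $\Phi_{\tau/2}$ converge in $X$ to $\pm u(t)$, so the sum of the cost bounds converges to the stated integral. ∎

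By part (i), any orthonormal finite family of Schwartz modes can be mapped onto any other of the same size at zero cost. We call such a map a coupler.

The basic element of the combiner is a ring-shaped cell with three modes,

$$
u=\sqrt q\,h\,\big(p+se^{i\vartheta}+de^{-i\vartheta}\big).
$$

Here $\vartheta$ is the polar angle about the center of the cell, and $p$, $s$, $d$ are the pump, signal and idler amplitudes. The real radial profile $h$ is smooth, supported in an annulus, and nearly flat there. Given the pump power $q$ and any $\delta>0$, we can dilate such a profile so that

$$
\int h^2=1,\qquad \int h^4=\frac1q,\qquad \max h^2\le\frac{1+\delta}{q}.
$$

For diagonal $A(t)$, Eq. (7) is the standard three-wave system [14],

$$
\begin{aligned}
i\dot p&=(A_p-2J+|p|^2)\,p-2\bar p\,sd,\\
i\dot s&=(A_s-2J+|s|^2)\,s-p^2\bar d,\\
i\dot d&=(A_d-2J+|d|^2)\,d-p^2\bar s,
\end{aligned} \tag{8}
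$$

where $J=|p|^2+|s|^2+|d|^2$. It does not contain $q$.

We launch $p=e^{i\chi}$, $s=\sqrt\sigma\,e^{i\phi_1}$ and $d=0$, where $\sigma>0$ is known and $\chi,\phi_1$ are arbitrary. Define

$$
S=\sqrt\sigma\cosh\rho,\qquad D=\sqrt\sigma\sinh\rho,\qquad Q=\sqrt{1-2D^2},
$$

with $\dot\rho=Q^2$ and $\rho(0)=0$. Choose $(A_p,A_s,A_d)=2(1+\sigma)-(Q^2,S^2,D^2)$. This choice does not involve the phases. Since $\dot S=Q^2D$, $\dot D=Q^2S$ and $\dot Q=-2QSD$, the solution of (8) is

$$
p=Qe^{i\chi},\qquad s=Se^{i\phi_1},\qquad d=iDe^{i(2\chi-\phi_1)}. \tag{9}
$$

We stop at $D=\frac12$. For all phases, a quarter of the pump power has then passed to the signal, a quarter to the idler, and a half remains in the pump. The signal keeps its own phase.

With $\omega=\vartheta+\phi_1-\chi$, the intensity is at most $1+\delta$ times

$$
|Q+Se^{i\omega}+iDe^{-i\omega}|^2\le1+\sigma+2SD+2Q\sqrt{S^2+D^2}.
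$$

Let $c(\sigma)$ be the integral of the right side with respect to $dt=d\rho/Q^2$, and put $\kappa=\sqrt{(1+2\sigma)/(1+4\sigma)}$. The substitution $\tanh\rho$ in the first integral below, and $dD=S\,d\rho$ in the other two, give

$$
\int\frac{d\rho}{Q^2}=\frac{\operatorname{artanh}\kappa}{\sqrt{1+2\sigma}},\qquad
\int\frac{2SD}{Q^2}\,d\rho=\frac{\ln2}2,
$$

$$
\int\frac{2\sqrt{S^2+D^2}}{Q}\,d\rho=\int_0^{1/2}\sqrt{\frac{\sigma+2D^2}{\sigma+D^2}}\,\frac{2\,dD}{\sqrt{1-2D^2}}\le\frac{\pi\kappa}2 .
$$

Therefore

$$
c(\sigma)\le\frac{1+\sigma}{\sqrt{1+2\sigma}}\operatorname{artanh}\kappa+\frac{\ln2}2+\frac{\pi\kappa}2 .
$$

In particular, $c(1/3)\le1.280+0.347+1.328<2.96$. For any $\sigma\le\frac13$ the prefactor is at most $1+\sigma^2/2$, and

$$
\operatorname{artanh}\kappa=\ln\frac{\sqrt{1+4\sigma}+\sqrt{1+2\sigma}}{\sqrt{2\sigma}}\le\frac12\ln\frac4\sigma .
$$

Also $\frac14\sigma^2\ln(4/\sigma)<0.07$ in this range. Together these give

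$$
c(\sigma)<\tfrac12\ln(1/\sigma)+2.685,\qquad 0<\sigma\le\tfrac13. \tag{10}
$$

*Proof of Theorem 1.* Before each stage, the field consists of a signal with phase $\phi_1$ and finitely many other beams, all in known orthogonal modes. The other beams have known powers $q_k$ and phases $\chi_k(\phi)$. Their total power is $P_w$, and the signal has power $P-P_w$. Initially the signal is beam 1, so $P_w=(1-1/N)P$.

Suppose that $P-P_w\ge\sigma P_w$. A coupler sends each of the other beams into the pump mode of its own cell, and splits off a signal portion of power $\sigma q_k$ into that cell. The cells have disjoint supports. Any unused signal goes into one more disjoint mode, wide enough that its intensity is below 1. Its known self-phase modulation is canceled by $A(t)$.

Let $E$ be the span of all these modes. Equation (7) decouples into identical copies of (8), together with the trivial equation for the unused signal. Because the supports are disjoint, the peak intensity is the maximum over the cells and not their sum. By the Lemma, the whole stage costs at most $(1+\delta)c(\sigma)$.

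By (9), all signal portions still have phase $\phi_1$ and known amplitudes, so a fixed coupler merges them into one mode. The depleted pumps and the idlers have known powers $q_k/2$ and $q_k/4$. They serve as the pumps of the next stage. The field again has the assumed form, with $P_w$ replaced by $\frac34P_w$.

We take $\sigma=1/(N+1)$ in the first stage. After it $P_w<\frac34P$, so $\sigma=\frac13$ is admissible in all later stages. A last coupler maps the signal mode to $g$. The composed map has efficiency

$$
1-(1-1/N)(3/4)^M \tag{11}
$$

for every $\phi$. By (10) and $N+1\le\frac32N$, for small $\delta$ its cost is below

$$
\tfrac12\ln N+2.89+2.96(M-1). \tag{12}
$$

Both values leave a margin in (2). The inputs form a compact subset of $X$, so a sufficiently accurate realization of this map is the required waveguide. ∎

We now turn to the lower bound. It rests on two facts. Perturbations grow at most by the factor $e^B$, as in small-scale self-focusing [15], and each phase carries a conserved action, the Poincaré integral invariant.

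*Proof of Theorem 2.* Write $\partial_j=\partial/\partial\phi_j$ and $\partial_\xi=\sum_j\xi_j\partial_j$ for $\xi\in\mathbb R^N$. Let $\langle\cdot\rangle_j$ be the average over $\phi_j$ alone. The linear part of (1) is unitary and drops out of inner products. Differentiating (1) with respect to the phases therefore gives

$$
\frac d{dz}\|\partial_\xi\psi\|^2=2\operatorname{Re}\,i\!\int\psi^2\,\overline{\partial_\xi\psi}^{\,2}\le2\|\psi\|_\infty^2\|\partial_\xi\psi\|^2,
$$

$$
\frac d{dz}\operatorname{Im}(\psi,\partial_j\psi)=\frac12\,\partial_j\!\int|\psi|^4 .
$$

The last expression has zero average over $\phi_j$. Put $\Psi=\psi|_{z=l}/\sqrt P$ and $G=e^{2B}/N$. Using the values at $z=0$, we find

$$
\|\partial_\xi\Psi\|\le\sqrt G\,|\xi|,\qquad \big\langle\operatorname{Im}(\Psi,\partial_j\Psi)\big\rangle_j=\frac1N. \tag{13}
$$

Let $f=(g,\Psi)$, so that $\eta=|f|^2$. A common shift of all input phases shifts the output phase by the same amount, so $\sum_j\partial_jf=if$.

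For a continuous complex function $F(\phi)$, define

$$
\nu_j=\big\langle\operatorname{Im}(\bar F\,\partial_jf)\big\rangle_j,\qquad \xi_j=\nu_j-\frac1N .
$$

By (13), $\xi_j=\langle\operatorname{Im}(Fg-\Psi,\partial_j\Psi)\rangle_j$. Since $\xi_j$ does not depend on $\phi_j$,

$$
\langle|\xi|^2\rangle=\big\langle\operatorname{Im}(Fg-\Psi,\partial_\xi\Psi)\big\rangle\le\sqrt G\,\big\langle\|Fg-\Psi\|\,|\xi|\big\rangle .
$$

The Cauchy–Schwarz inequality then gives

$$
\langle|\xi|^2\rangle\le G\,\big\langle\|Fg-\Psi\|^2\big\rangle,\qquad \|Fg-\Psi\|^2=1-\eta+|F-f|^2. \tag{14}
$$

For the first inequality in (3) we may assume $\eta_{\min}>0$, and we take $F=1/\bar f$. Then $\nu_j$ is the winding number of $f$ as $\phi_j$ goes around its circle. It is an integer independent of the other phases, and $\sum_j\nu_j=1$. Hence $|\xi|^2=\sum_j\nu_j^2-1/N\ge1-1/N$. Also $\|Fg-\Psi\|^2=(1-\eta)/\eta$. Substitution into (14) gives $1-1/N\le G(1-\eta_{\min})/\eta_{\min}$, as claimed.

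For the mean efficiency we must allow zeros of $f$. Take $F=f/\max(|f|^2,\frac14)$, which is a function of $f$ with Lipschitz constant 4. Checking $\eta\ge\frac14$ and $\eta<\frac14$ separately, we get $\|Fg-\Psi\|^2\le4(1-\eta)$. Moreover, $\sum_j\operatorname{Im}(\bar F\partial_jf)=\min(1,4\eta)\ge\eta$. Thus

$$
\langle|\xi|^2\rangle\le4G(1-\langle\eta\rangle),\qquad \sum_j\langle\nu_j\rangle\ge\langle\eta\rangle. \tag{15}
$$

Let $e_j=\langle|\partial_jf|^2\mathbf 1_{\{|f|\le5/6\}}\rangle_j$. We claim that $\operatorname{dist}(\nu_j,\mathbb Z)\le45e_j$. There are three cases for a given $\phi_j$-circle.

1. If $|f|\ge\frac12$ on the whole circle, then $\nu_j$ is a winding number, so it is an integer.
2. If $|f|\le\frac56$ on the whole circle, subtract the constant $F(\langle f\rangle_j)$ from $F$, which does not change $\nu_j$. The Lipschitz bound and Wirtinger's inequality give $|\nu_j|\le4e_j$.
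3. Otherwise $|f|$ crosses the interval $[\frac12,\frac56]$ at least twice. The Cauchy–Schwarz inequality gives $(\frac23)^2\le(2\pi)^2e_j$, so $45e_j>\frac12$.

This proves the claim.

Applying (13) to $\operatorname{Re}f$ and $\operatorname{Im}f$ gives $\sum_j|\partial_jf|^2\le2G$. By Markov's inequality, the set $|f|\le\frac56$ has probability at most $\frac{36}{11}(1-\langle\eta\rangle)$. Hence $\sum_j\langle e_j\rangle\le\frac{72}{11}G(1-\langle\eta\rangle)$.

Finally,

$$
|\nu_j|\le3\operatorname{dist}(\nu_j,\mathbb Z)+12\xi_j^2 .
$$

The first term suffices when $|\nu_j|\le\frac34$. Otherwise $|\xi_j|\ge|\nu_j|/3\ge\frac14$, and the second term suffices. Summing over $j$ and using (15), we obtain

$$
\langle\eta\rangle\le\Big(135\cdot\frac{72}{11}+48\Big)G(1-\langle\eta\rangle)\le10^3\,G(1-\langle\eta\rangle).\qquad∎
$$

The two theorems also nearly meet at fixed $B$ and large $N$. Run a single stage with $\sigma=1/(N-1)$ and stop it at a fixed $\rho$. Its cost bound tends to $\rho$ as $N\to\infty$, and it multiplies the signal power by $\cosh^2\rho$. The best brightness gain $N\eta_{\min}$ thus lies asymptotically between $\cosh^2B$ and $e^{2B}$, which differ by less than a factor of 4.

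We also note that initially empty modes, here the idlers, are unavoidable. The torus of $N$ equal amplitudes in $\mathbb{CP}^{N-1}$ intersects its image under every Hamiltonian diffeomorphism [16], a fact applied to linear unitary maps in Ref. [17]. So in any stationary Hamiltonian model with only $N$ modes that is invariant under a common phase shift, some input phases leave the power equally divided among the output modes.

To compare with Ref. [3], take $N=100$. By (11) and (12), one stage gives $\eta_{\min}>0.25$ with $B<5.2$. In the $10\times10$ simulations of Ref. [3], the mean distance to collapse is 31.3 and the mean intensity is $1/5.6$. The mean nonlinear phase there is thus at least about 5.6, for an efficiency near 10%. Eight stages give $\eta_{\min}>0.9$ with $B<26$, while Theorem 2 excludes this efficiency for $B<3.39$. The output power is not tied to $P_c$, and the position and shape of the output beam are fixed in advance.

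In physical units, $B=(2\pi n_2/\lambda_0)\int I_{\max}\,dz$, where $n_2$ is the Kerr index, $\lambda_0$ is the vacuum wavelength and $I_{\max}$ is the peak intensity. We take the fused silica parameters of Ref. [3]: $n_2=2.46\cdot10^{-16}\,\text{cm}^2/\text{W}$, $\lambda_0=1070$ nm, and a continuous-wave intensity limit of $10^9\,\text{W/cm}^2$. One unit of $B$ then takes at least 0.69 m. Any lossless silica combiner of 100 beams with $\eta_{\min}\ge0.9$ must therefore be longer than 2.3 m. The eight-stage design corresponds to about 18 m at this intensity, not counting the couplers.

Stimulated Raman scattering, which is absent from (1), also makes $B$ the relevant resource. For a gain constant $g_R\simeq10^{-11}$ cm/W [18], the Raman exponent at the peak intensity is $g_R\lambda_0B/(2\pi n_2)\simeq0.69B$. The usual threshold of 16 corresponds to $B\simeq23$. By this rough estimate, seven stages with $\eta_{\min}>0.86$ just fit below the threshold.

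These gains have a price. The waveguide of Ref. [3] is uniform, whereas ours has a designed, $z$-dependent profile. The Lemma controls $B$ but gives no bound on the number of gratings, the index contrast, the transverse size or the total length. The beam powers and shapes must be known. Small errors in them are tolerated by continuity, but we have not quantified this tolerance. The exact coefficient of $\ln(1/\varepsilon)$ in (4) also remains open.

In conclusion, we proved that the NLSE allows $N$ beams with arbitrary phases to be combined into one prescribed beam with efficiency arbitrarily close to one, at any power and without collapse. The least nonlinear phase needed for a loss $\varepsilon$ is $\frac12\ln N$ plus a term of order $\ln(1/\varepsilon)$, and a cascade of four-wave mixing stages attains this law.

---

[1] D. J. Richardson, J. Nilsson, and W. A. Clarkson, J. Opt. Soc. Am. B **27**, B63 (2010); T. Y. Fan, IEEE J. Sel. Top. Quantum Electron. **11**, 567 (2005).

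[2] H. Zhang, C. W. Hsu, and O. D. Miller, Optica **6**, 1321 (2019); D. A. B. Miller, "Maximum brightness theorem for waves," arXiv:2608.12578.

[3] P. M. Lushnikov and N. Vladimirova, Opt. Lett. **39**, 3429 (2014), arXiv:1404.1050.

[4] P. M. Lushnikov and N. Vladimirova, "Nonlinear combining of multiple laser beams in Kerr medium," arXiv:1510.02461.

[5] I. S. Chekhovskoy, A. M. Rubenchik, O. V. Shtyrina, M. P. Fedoruk, and S. K. Turitsyn, Phys. Rev. A **94**, 043848 (2016).

[6] H. M. Dinani et al., "Universal routing of light via optical thermodynamics," arXiv:2511.13968.

[7] T. Opatrný et al., "Nonlinear coherent heat machines and closed-system thermodynamics," arXiv:2108.10157.

[8] M. S. Najafabadi, N. Kalinin, L. L. Sánchez-Soto, and G. Leuchs, "Self-referenced phase correction for coherent beam combining with tapped light," arXiv:2612.45458.

[9] A. Dubietis, R. Danielius, G. Tamošauskas, and A. Piskarskas, J. Opt. Soc. Am. B **15**, 1135 (1998); D. Kezys et al., Lith. J. Phys. **51**, 137 (2011).

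[10] V. I. Talanov, JETP Lett. **11**, 199 (1970).

[11] J.-F. Morizur et al., J. Opt. Soc. Am. A **27**, 2524 (2010).

[12] A. Duca and V. Nersesyan, arXiv:2101.12103; K. Beauchard and E. Pozzoli, "Small-time approximate controllability of bilinear Schrödinger equations and diffeomorphisms" (2024); V. Nersesyan, arXiv:2611.29569.

[13] G. B. Folland, *Harmonic Analysis in Phase Space* (Princeton University Press, 1989).

[14] G. Cappellini and S. Trillo, J. Opt. Soc. Am. B **8**, 824 (1991).

[15] V. I. Bespalov and V. I. Talanov, JETP Lett. **3**, 307 (1966).

[16] P. Biran, M. Entov, and L. Polterovich, Commun. Contemp. Math. **6**, 793 (2004); C.-H. Cho, Int. Math. Res. Not. **2004**, 1803 (2004).

[17] M. Idel and M. M. Wolf, Linear Algebra Appl. **471**, 76 (2015).

[18] G. P. Agrawal, *Nonlinear Fiber Optics*, 5th ed. (Academic Press, 2012).
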